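\documentclass[a4paper,10pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ret}{\operatorname{ret}}

\title{One generating tree for steady paths and valley-marked Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steady paths and valley-marked Dyck paths are both counted by the powered Catalan numbers.
Beaton, Bouvel, Guerrini and Rinaldi related them by a bijection that keeps track of the size and of three further statistics.
We give a short proof of their theorem, with a new explicit bijection.
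We show that the two families grow according to a single succession rule, in which one production may add several up steps.
For steady paths the growth comes straight from the definition.
For valley-marked Dyck paths it comes from a one-line transformation of words.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Context}

The \emph{powered Catalan numbers} $1,1,2,6,23,105,549,\ldots$ (sequence A113227 in the OEIS) count, among other things, the permutations avoiding $1\text{-}23\text{-}4$ and the valley-marked Dyck paths~\cite{callan}.
Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR} named these numbers and introduced another family that they count, the steady paths.
They observed that the structures counted by this sequence fall into two groups, which grow according to different succession rules.
Their main bijective result connects the two groups, and it is the subject of this article.

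Paths are written as words in the steps $U=(1,1)$, $D=(1,-1)$ and $W=(-1,1)$.
The \emph{height} of a point is its ordinate, and the \emph{main diagonal} is the line $y=x$.

\begin{definition}
A \emph{steady path} of size $n$ goes from $(0,0)$ to $(2n,0)$ inside the cone $0\le y\le x$, with steps $U$, $D$, $W$ and no factor $DW$ or $WD$.
Whenever a step $U$ immediately follows a $U$ or a $W$, the rest of the path must stay weakly below the line of slope $1$ containing that step.

A \emph{valley-marked Dyck path} of size $n$ is a Dyck path with $2n$ steps in which each valley $DU$ carries a \emph{mark} in $\{0,\ldots,k\}$, where $k$ is the height of its lowest point.
\end{definition}

A \emph{return to the $x$-axis} is a point of height $0$ other than the two ends of the path.
A \emph{return to the mark} is a valley whose mark equals its height.
The \emph{total mark} is the sum of all marks.

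\begin{thm}[{\cite[Theorem 31]{BBGR}}]\label{thm:main}
There is an explicit size-preserving bijection $\Phi$ from steady paths to valley-marked Dyck paths such that, for every steady path $P$,
\begin{itemize}
\item[i)] the total mark of $\Phi(P)$ is the number of $W$ steps of $P$;
\item[ii)] $\Phi(P)$ and $P$ have equally many steps on the main diagonal;
\item[iii)] $\Phi(P)$ has as many returns to the mark as $P$ has returns to the $x$-axis.
\end{itemize}
Moreover, if $P$ is a Dyck path, then $\Phi(P)$ is $P$ with all marks equal to $0$.
\end{thm}

The proof in~\cite[Section 9]{BBGR} trades the $W$ steps for units of mark one at a time, in a prescribed order.
It works in a third family of paths, which carry both $W$ steps and marks and are subject to five conditions.
Two lemmas of six items each show that the exchange and its inverse respect these conditions, the order and the statistics.

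We know of no other proof of Theorem~\ref{thm:main}.
Later work on these numbers concerns other families: inversion sequences avoiding $\underline{12}0$~\cite{LinFu}, and permutations avoiding $1\text{-}32\text{-}4$~\cite{cervetti} or $23\text{-}1\text{-}4$~\cite{BeatonBritt}.
See~\cite{BeatonBritt} for a recent overview, including further work on constrained lattice paths.

\subsection{A succession rule with jumps}\label{sec:rule}

A \emph{move} is a word $\gamma$ on $\{0,1\}$, possibly empty, that does not end with $1$. We write
\begin{itemize}
\item $z$ for its number of zeros and $s$ for its number of ones;
\item $j$ for the position of its last $1$, with $j=0$ if there is none;
\item $\rho$ for the number of ones that have exactly one zero to their right.
\end{itemize}
The only move with $z=0$ is the empty word $\varepsilon$.

On steady paths, let $\wt$, $\diag$ and $\ret$ count the $W$ steps, the steps on the main diagonal and the returns to the $x$-axis.
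On valley-marked Dyck paths, let them denote the total mark, the number of steps on the main diagonal and the number of returns to the mark.
Each path $X$, of size $|X|$, will also be given a \emph{label} $\ell(X)$.
All five quantities vanish on the empty path $\varnothing$.
A move is \emph{allowed} for $X$ if $z\le\ell(X)$.

\begin{definition}\label{def:rule}
A family \emph{grows according to $\Omega$} if there is a bijection $(X,\gamma)\mapsto X\cdot\gamma$, from the pairs of an object and a move allowed for it to the nonempty objects, such that, with $n=|X|$,
\[
\Omega:\quad\left\{
\begin{aligned}
|X\cdot\gamma|&=n+s+1,\\
\ell(X\cdot\gamma)&=z+s+1,\\
\wt(X\cdot\gamma)&=\wt(X)+j,\\
\diag(X\cdot\gamma)&=\diag(X)+[\,z=n\,],\\
\ret(X\cdot\gamma)&=\ret(X)+\rho+[\,z=0<n\,].
\end{aligned}\right.
\]
Here $[A]$ is $1$ if $A$ holds and $0$ otherwise.
\end{definition}

Since the size may increase by more than one, $\Omega$ is a jumping succession rule in the sense of~\cite{jumping}.

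\subsection{Content of the paper}

Section~\ref{sec:steady} shows that steady paths grow according to $\Omega$, and Section~\ref{sec:dyck} does the same for valley-marked Dyck paths.
Theorem~\ref{thm:main} follows at once in Section~\ref{sec:bijection}.
No auxiliary family of paths has to be controlled, the slope condition is checked only once, and no outside result is used.

Three ingredients are borrowed.
The encoding of Lemma~\ref{lem:seq} is, up to reversal, the one in~\cite[Remark 27 and Theorem 30]{BBGR}.
Cutting a sequence at its penultimate right-to-left minimum, as in Proposition~\ref{prop:steady}, resembles a decomposition of ascent sequences by Lin and Fu~\cite[Section 2]{LinFu}.
Turning valleys into flat steps, as in Lemma~\ref{lem:flat}, is a standard way to pass from Dyck paths to Schr\"oder paths.
The new ingredients are the rule $\Omega$ and the transformation $\psi$ of Lemma~\ref{lem:psi}.

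\section{Steady paths}\label{sec:steady}

\subsection{Combinatorial characterization}

Given a steady path, let $e_k$ be the number of $D$ steps minus the number of $W$ steps before its $k$th step $U$.
This step starts at $(k-1+e_k,\,k-1-e_k)$.

\begin{lemma}\label{lem:seq}
This encoding is a bijection from steady paths of size $n$ to the integer sequences $e=(e_1,\ldots,e_n)$ with $0\le e_k\le k-1$ such that, for $2\le k\le n$,
\begin{equation}\tag{S}
e_{k-1}\ge e_k\quad\Longrightarrow\quad e_i\ge e_k\ \text{ for all } i>k.
\end{equation}
Under it,
\[
\wt=\sum_{k\ge2}\max(e_{k-1}-e_k,0),\qquad \diag=\#\{k:e_k=0\},\qquad \ret=\#\{k\ge2:e_k=k-1\}.
\]
\end{lemma}

\begin{proof}
Only $U$ changes $x+y$, so the path has $n$ steps $U$, and the cone forces it to start with one.
As $DW$ and $WD$ are forbidden, the factor between the $(k-1)$th and the $k$th $U$ is $D^{e_k-e_{k-1}}$ or $W^{e_{k-1}-e_k}$, and the last $U$ is followed by $D^{n-e_n}$.
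Hence $e$ determines the path.

The cone contains the path exactly when it contains the starting points of the steps $U$, that is, when $0\le e_k\le k-1$ for all $k$.
The $k$th $U$ follows a $U$ or a $W$ exactly when $e_{k-1}\ge e_k$.
It lies on the line $y=x-2e_k$, and the rest of the path stays weakly below this line exactly when all later steps $U$ do.
This gives (S).

The formulas for $\wt$ and $\diag$ are now immediate.
A return is entered by a $D$, so it is left by a $U$, which gives the formula for $\ret$.
\end{proof}

We identify a steady path with its sequence and put $e_0=0$.
Its label is $\ell(e)=n-e_n$, the length of its last descent.

\subsection{Growth}

Let $e$ have size $n$, and let $\gamma$ be a move allowed for $e$, with ones in positions $i_1<\cdots<i_s$.
Put $c=n-z$, so that $e_n\le c\le n$, and define
\[
e\cdot\gamma=(e_1,\ldots,e_n,\;c+i_1,\ldots,c+i_s,\;c).
\]

\begin{proposition}\label{prop:steady}
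With this operation, steady paths grow according to $\Omega$.
\end{proposition}

\begin{proof}
Let $z_t\ge1$ be the number of zeros to the right of the $t$th one of $\gamma$.
Then $i_t=t+z-z_t$, so the entry of $e\cdot\gamma$ in position $n+t$ is
\begin{equation}\label{eq:entry}
c+i_t=n+t-z_t\le n+t-1.
\end{equation}
Thus all entries are in the required range.
Condition (S) holds for $k\le n$, since $e_{k-1}\ge e_k$ implies $e_k\le e_n\le c$, and all new entries are at least $c$.
It is vacuous for $k>n$, since each $c+i_t$ exceeds its predecessor and nothing follows the last entry.
So $e\cdot\gamma$ is steady.

Conversely, let $f=(f_1,\ldots,f_N)$ be steady, with $N\ge1$.
If $f=e\cdot\gamma$, then necessarily $c=f_N$, the size $n$ of $e$ is the largest index below $N$ with $f_n\le c$, and $s=N-n-1$, $z=n-c$, $i_t=f_{n+t}-c$.
We check that these values do define a pair $(e,\gamma)$.
The prefix $e=(f_1,\ldots,f_n)$ is steady, and $f_n\le c\le f_{n+1}\le n$ gives $0\le z\le\ell(e)$.
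The entries $f_{n+1},\ldots,f_{n+s}$ exceed the later entry $c$, so by (S) each exceeds its predecessor.
If $s\ge1$, then $f_{n+s}\le n+s-1$ therefore yields $1\le i_1<\cdots<i_s\le z+s-1$.
So the $i_t$ are the positions of the ones in a unique move of length $z+s$, and the operation is a bijection.

The new size is $n+s+1$ and the new label is $n+s+1-c=z+s+1$.
The only new strict descent goes from $c+i_s$ to $c$ (when $s\ge1$), and it adds $j$ to $\wt$.
The only new entry that can vanish is $c$, and it does when $z=n$.
By~\eqref{eq:entry}, the entry $c+i_t$ gives a return when $z_t=1$, which happens $\rho$ times.
The last entry gives a return when $c=n+s>0$, that is, when $z=0<n$.
\end{proof}

\section{Valley-marked Dyck paths}\label{sec:dyck}

\subsection{Combinatorial characterization}

In a valley-marked Dyck path, replace each valley $DU$ that has a mark $m\ge1$ by a single flat step $H_m$.
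Call a step $H_m$ \emph{tight} if it lies at height $m+1$.

\begin{lemma}\label{lem:flat}
This replacement is a bijection onto the paths with steps $U,D,H_1,H_2,\ldots$ that start and end at height $0$, never go below it, and have each $H_m$ at height greater than $m$.
Under it,
\begin{itemize}
\item the size is the number of letters other than $U$;
\item $\wt$ is the sum of the subscripts;
\item $\diag$ is the length of the initial run of letters $U$;
\item $\ret$ counts the tight letters and the non-initial letters $U$ that start at height $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Valleys do not overlap, and a valley of height $k$ with mark $m\in\{1,\ldots,k\}$ becomes $H_m$ at height $k+1$.
The inverse expands each $H_m$ into a valley marked $m$, and marks the other valleys with $0$.
The first three statements are clear.
A return to the mark either has a positive mark and becomes a tight letter, or is a valley of height $0$.
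\end{proof}

We identify a valley-marked Dyck path with this word.
Its label is the number of letters after the last $U$.

\subsection{The transformation $\psi$}

A \emph{fall} is a word on $D,H_0,H_1,\ldots$, possibly empty, in which each $H_m$ has more than $m$ letters $D$ to its right.
The \emph{slack} of this $H_m$ is the number of those letters $D$ minus $m$, and the letter is \emph{tight} if its slack is $1$.
The \emph{height} of a fall is its number of letters $D$.
A fall is \emph{positive} if it contains no $H_0$.

The suffixes without $U$ of the words in Lemma~\ref{lem:flat} are positive falls, and the two meanings of ``tight'' agree on them.
Note that every nonempty fall ends with $D$, and that the only positive fall of height $1$ is $D$.

For a word $u$, let $u^+$ be $u$ with every subscript increased by one.
Every fall is either a positive fall $v$, or uniquely of the form $uH_0v$ with $v$ positive. Define
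\[
\psi(v)=D\,v,\qquad\qquad \psi(u\,H_0\,v)=H_m\,u^+D\,v,\quad\text{where $m-1$ is the number of letters $D$ in $u$.}
\]

\begin{lemma}\label{lem:psi}
The map $\psi$ is a bijection from falls to nonempty positive falls. Moreover,
\begin{itemize}
\item[i)] it increases the length and the height by one;
\item[ii)] it preserves the number of tight letters;
\item[iii)] it increases the sum of the subscripts by the position of the last $H_0$ (by $0$ if there is none).
\end{itemize}
\end{lemma}

\begin{proof}
The first formula matches positive falls with positive falls beginning with $D$, and i)--iii) are clear for it.

Now compare the words $uH_0v$ and $H_mu^+Dv$.
Each flat letter of $u$ gains one in its subscript and one $D$ to its right, so its slack is unchanged.
The letters of $v$ are unaffected.
The displayed letters $H_0$ and $H_m$ both have slack equal to the height of $v$.
So one word is a fall if and only if the other is, and ii) holds.

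A positive fall beginning with $H_m$ has more than $m\ge1$ letters $D$.
Cutting it at the $m$th one writes it as $H_mu^+Dv$ with $m-1$ letters $D$ in $u$, and this is the only way to do so.
Hence $\psi$ is a bijection.

Item i) is clear.
The sum of the subscripts increases by $m$ plus the number of flat letters of $u$.
This is the length of $u$ plus one, which proves iii).
\end{proof}

\subsection{Growth}

Let $Q$ have size $n$, and let $\gamma$ be a move allowed for $Q$.
Write $Q=Av$, where $v$ consists of the last $z$ letters.
Since $z\le\ell(Q)$, the word $v$ is a positive fall.
Let $v\star\gamma$ be obtained from $\gamma$ by writing the letters of $v$, in order, in place of the zeros, and $H_0$ in place of each one.
Define
\[
Q\cdot\gamma=A\;U\;\psi(v\star\gamma).
\]

\begin{proposition}\label{prop:dyck}
With this operation, valley-marked Dyck paths grow according to $\Omega$.
\end{proposition}

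\begin{proof}
Since $\gamma$ does not end with $1$, each inserted $H_0$ has the final $D$ of $v$ to its right.
So $v\star\gamma$ is a fall of the same height as $v$.
Every fall arises in this way exactly once, as we see by erasing its letters $H_0$ and recording their positions.
By Lemma~\ref{lem:psi}, the map $(v,\gamma)\mapsto\psi(v\star\gamma)$ is therefore a bijection, for each $h\ge0$, onto the positive falls of height $h+1$, where $v$ ranges over positive falls of height $h$ and $\gamma$ over moves with as many zeros as $v$ has letters.

Cut at its last $U$, a nonempty path is uniquely $AUv'$, where the prefix $A$ ends at some height $h$ and $v'$ is any positive fall of height $h+1$.
A pair $(Q,\gamma)$ amounts to such a prefix $A$ together with a pair $(v,\gamma)$ as above.
So the operation is a bijection onto the nonempty paths.

The word $\psi(v\star\gamma)$ has $z+s+1$ letters, and it replaces $z$ letters.
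This gives the new label and the new size.
By Lemma~\ref{lem:psi} iii), $\wt$ increases by $j$.
The new $U$ extends the initial run when $A$ has no letter other than $U$, that is, when $z=n$.

It remains to count returns.
The letters of $A$ keep their heights, and $\psi$ preserves the number of tight letters.
An inserted $H_0$ is tight when the part of $v$ to its right has height $1$, that is, when this part is a single letter.
This happens $\rho$ times.
Finally, the new $U$ is non-initial and starts at height $0$ when $v$ is empty and $Q$ is not, that is, when $z=0<n$.
\end{proof}

\section{The bijection between the two families}\label{sec:bijection}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:steady} and~\ref{prop:dyck} and induction on the size, each object of either family is uniquely of the form $\varnothing\cdot\gamma_1\cdots\gamma_p$.
The lists of moves that occur are the same in both families: $\gamma_1$ is empty, and the number of zeros of $\gamma_{i+1}$ is at most the length of $\gamma_i$ plus one.
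Let $\Phi$ send a steady path to the valley-marked Dyck path with the same list.
Then $\Phi$ is a bijection.
In both families, the size and the statistics $\wt$, $\diag$, $\ret$ are computed from the list by the formulas of $\Omega$, so $\Phi$ preserves them.

If $P$ has no $W$ step, then $j=0$ for all its moves, so each of them has the form $0^z$.
In both families such a move replaces the suffix $D^z$ by $UD^{z+1}$.
Hence $\Phi(P)$ is $P$ with all marks equal to $0$. \qed

\subsection{An example and two remarks}

The table computes $\Phi$ on the steady path $(0,1,0,1,4,0,3,5)$.
Each row is obtained from the previous one by the move in its first column.
\[
\begin{array}{l|l|l|l|ccc}
\gamma & \text{steady path} & v\star\gamma & \text{valley-marked Dyck path} & \wt & \diag & \ret\\ \hline
\varepsilon & (0) & \varepsilon & UD & 0&1&0\\
10 & (0,1,0) & H_0D & UUH_1DD & 1&2&1\\
10010 & (0,1,0,1,4,0) & H_0H_1DH_0D & UUUH_2H_1H_2DDD & 5&3&2\\
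000 & (0,1,0,1,4,0,3) & DDD & UUUH_2H_1H_2UDDDD & 5&3&2\\
00 & (0,1,0,1,4,0,3,5) & DD & UUUH_2H_1H_2UDDUDDD & 5&3&2
\end{array}
\]
The image is the Dyck path $UUUDUDUDUUDDUDDD$, whose four valleys have height $2$ and marks $2,1,2,0$.

\begin{remark}
The map $\Phi$ is not the bijection of~\cite{BBGR}.
It sends $UUDDUWUDDD$ to $UUDUDUDD$ with marks $0,1$, whereas their bijection gives $UUDUUDDD$ with mark $1$.
\end{remark}

\begin{remark}
For $h\ge1$, positive falls of length $k$ and height $h$ are counted by the Stirling number of the second kind $S(k-1,h-1)$.
Once the statistics are forgotten, the map $(v,\gamma)\mapsto\psi(v\star\gamma)$ thus expresses the classical identity
\[
S(k,h)=\sum_{z\ge1}\binom{k-1}{z-1}S(z-1,h-1).
\]
The role of $\psi$ is to realize this identity in a way that also controls the total mark and the returns.
\end{remark}

\end{document}
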